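\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}

\title{A short proof of the uniqueness of extremal almost periodic states on injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartglass and Nelson showed that an extremal almost periodic state on a diffuse separable injective factor is a tensor product of Powers states, determined by the point spectrum of its modular operator. We give a short proof. Beyond basic modular theory it uses only the hyperfiniteness of the injective type $\mathrm{II}_1$ factor, on which the original proof also relies. Because eigenoperators rescale the trace on the centralizer, matrix algebras can be transported exactly from an auxiliary type $\mathrm{II}_1$ factor into the given factor, and a maximality argument assembles them.
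\end{abstract}

\maketitle

\section*{Introduction}

Connes proved in \cite{Con76} that for $0<\lambda<1$ the only separable injective factor of type $\mathrm{III}_\lambda$ is the Powers factor
\[
    (R_\lambda,\vphi_\lambda):=\bigotimes_{n\in\N}(M_2(\C),\phi_\lambda),
\]
where $\phi_\lambda$ is the state with density matrix $\frac{1}{1+\lambda}\diag(1,\lambda)$. A second proof, due to Haagerup \cite{Haa89}, produces an isomorphism carrying any given $\frac{2\pi}{\log(1/\lambda)}$-periodic state to $\vphi_\lambda$. Hartglass and Nelson \cite{HN24} adapted Haagerup's method to a class of states on the injective type $\mathrm{III}_1$ factor $R_\infty$. The purpose of this article is to prove their theorem by a shorter and more elementary argument.

Let $\vphi$ be a faithful normal state on a von Neumann algebra $M$, and write $\Sd(\vphi)$ for the set of eigenvalues of its modular operator $\Delta_\vphi$. One calls $\vphi$ \emph{almost periodic} if $\Delta_\vphi$ has an orthonormal basis of eigenvectors \cite{Con74}, and \emph{extremal} if the centralizer $M^\vphi$ is a factor. When both hold, $\Sd(\vphi)$ is a subgroup of the multiplicative group $\R_+=(0,\infty)$. Every countable subgroup $\Lambda\leq\R_+$ is realized in this way by
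\[
    (R_\Lambda,\vphi_\Lambda):=\bigotimes_{\lambda\in\Lambda}(R_\lambda,\vphi_\lambda).
\]
Here we use the above formula for $\phi_\lambda$ for all $\lambda>0$; note that $\phi_\lambda$ and $\phi_{1/\lambda}$ are unitarily conjugate. The theorem in question is \cite[Theorem A]{HN24}:

\begin{thmalpha}[Hartglass--Nelson]\label{thm:A}
If $\vphi$ is an extremal almost periodic state on a diffuse separable injective factor $N$ and $\Lambda:=\Sd(\vphi)$, then there is a state-preserving isomorphism $(N,\vphi)\cong(R_\Lambda,\vphi_\Lambda)$.
\end{thmalpha}

The proof in \cite{HN24} approximately factors the identity map through matrix algebras by completely positive maps and finds Kraus representations with coefficients in $N^\vphi$. It then corrects the coefficients using a relative Dixmier theorem, and converts them into a single unitary using Haagerup's theorem on $\delta$-related tuples \cite[Theorem 2.3]{Haa89}. One may also view Theorem~\ref{thm:A} as a statement about an action of the compact group $\widehat{\Lambda}$, or of $\Lambda$ on the crossed product, but this moves the difficulty into the classification of such actions \cite{KT92,Ocn85}. We use none of these tools. Our one deep input is Connes' theorem for type $\mathrm{II}_1$ factors, which is the case $\Lambda=\{1\}$ of Theorem~\ref{thm:A}. It is also an input to \cite{HN24}, in the proof of Lemma 3.1 there.

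The strategy is as follows. For a F{\o}lner set $E\subset\Lambda$, the $E\times E$ matrices whose $(\lambda,\mu)$ entry is an eigenoperator of eigenvalue $\lambda/\mu$ form a hyperfinite type $\mathrm{II}_1$ factor $P$. Let $A$ be a large finite dimensional subalgebra of $P$. Comparing traces (Lemma~\ref{lem:compression}) yields a partition of unity in $A'\cap P$ into diagonal projections $f$, each with pairwise orthogonal entries. On $Af$, summing all the entries of a matrix is a $*$-homomorphism into $N$. Its range is invariant under the modular group, and for some $f$ it approximates a prescribed finite subset of $N$ locally. A maximality argument makes the approximation global. This is done in Section~\ref{sec:approx}. Comparison of projections places every invariant finite dimensional subalgebra inside a copy of $R_\Lambda$ (Section~\ref{sec:extremal}), and the usual induction finishes the proof (Section~\ref{sec:proof}).

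Several ingredients are borrowed. The factor $P$ comes from \cite[Lemma 5.3]{Haa89} and \cite[Lemma 3.1]{HN24}. The passage from a F{\o}lner condition to a local approximation, and from there to a global one, follows Popa's proof that injective finite von Neumann algebras are hyperfinite \cite{Pop86}; see also \cite{CFW81}, and \cite{Pop94} for subfactors. The entries of $f$ are a local version of the Rokhlin towers of \cite{Con75,Ocn85}. The closing induction goes back to Murray and von Neumann \cite{MvN43}, and we use it in the same form as \cite{Haa89,HN24}. What we add is the exact transport of matrix algebras from $P$ to $N$ in Lemma~\ref{lem:local}, which leaves no approximate algebraic relations to repair.

Applying Theorem~\ref{thm:A} to two states on $R_\infty$ recovers \cite[Corollary B]{HN24}.

\begin{coralpha}
Two extremal almost periodic states on $R_\infty$ whose modular operators have the same eigenvalues are conjugate by an automorphism of $R_\infty$.
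\end{coralpha}

\section{Preliminaries}\label{sec:prelim}

All states are faithful and normal, \emph{separable} means having separable predual, and $Q\leq M$ denotes a von Neumann subalgebra containing the unit of $M$. Given a state $\vphi$ on $M$, put $\|x\|_\vphi:=\vphi(x^*x)^{1/2}$, and let $\dist_\vphi(x,V)$ be the distance in this norm from $x$ to a subspace $V\subset M$. For a projection $s$ put $s^\perp:=1-s$. The modular theory below is standard; see \cite{Tak03}.

The \emph{eigenoperators} of eigenvalue $\lambda\in\R_+$ are the elements of
\[
    M^{(\vphi,\lambda)}:=\{x\in M\colon \sigma_t^\vphi(x)=\lambda^{it}x\text{ for all }t\in\R\}.
\]
Eigenvalues are multiplied under products and inverted under adjoints. If $x=v|x|$ is the polar decomposition of $x\in M^{(\vphi,\lambda)}$, then $v\in M^{(\vphi,\lambda)}$ and $v^*v,vv^*\in M^\vphi=M^{(\vphi,1)}$. Averaging $\lambda^{-it}\sigma^\vphi_t$ over $t$ shows that $M^{(\vphi,\lambda)}$ is dense in $\ker(\Delta_\vphi-\lambda)$. Thus $\Sd(\vphi)=\{\lambda\colon M^{(\vphi,\lambda)}\neq0\}$, and $\vphi$ is almost periodic exactly when the eigenoperators span a $\|\cdot\|_\vphi$-dense subspace. The KMS condition gives
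\begin{equation}\label{eqn:KMS}
    \vphi(xy)=\lambda\vphi(yx)\qquad x\in M^{(\vphi,\lambda)},\ y\in M.
\end{equation}
In particular $\|xp\|_\vphi^2=\vphi(x^*xp)$ for a projection $p\in M^\vphi$. So if $p=\sum_ip_i$ for projections $p_i\in M^\vphi$, then
\begin{equation}\label{eqn:Pythagoras}
    \|xp\|_\vphi^2=\sum_i\|xp_i\|_\vphi^2\qquad x\in M.
\end{equation}
For $p\neq0$, the modular group of the state $\vphi_p:=\vphi(p)^{-1}\vphi|_{pMp}$ is the restriction of $\sigma^\vphi$.

A $*$-subalgebra $B\subset M$, which need not contain $1$, is \emph{$\vphi$-invariant} if $\sigma_t^\vphi(B)=B$ for all $t$. If such a $B$ is finite dimensional, then $\sigma^\vphi$ acts on it as conjugation by a one-parameter group of unitaries of $B$. Diagonalizing this group gives a system of matrix units for $B$ consisting of eigenoperators. The diagonal matrix units, and hence the unit of $B$, lie in $M^\vphi$.

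If $Q\leq M$ is $\vphi$-invariant, then $\sigma^\vphi$ restricts to the modular group of $\vphi|_Q$. By Takesaki's theorem \cite[Theorem IX.4.2]{Tak03} there is a $\vphi$-preserving conditional expectation onto $Q$, and it is contractive for $\|\cdot\|_\vphi$. For a $\vphi$-invariant finite dimensional subfactor $F\leq M$, this expectation maps $F^c:=F'\cap M$ into the center $\C$ of $F$, so that $(M,\vphi)\cong(F,\vphi|_F)\otimes(F^c,\vphi|_{F^c})$. Hence, if $F_1,F_2,\ldots\leq M$ are commuting $\vphi$-invariant finite dimensional subfactors, then $\vphi$ is a product state on the algebra they generate. Uniqueness of the GNS representation then gives
\begin{equation}\label{eqn:product}
    \Big(\bigvee_{n\in\N}F_n,\vphi\Big)\cong\bigotimes_{n\in\N}(F_n,\vphi|_{F_n}).
\end{equation}

Finally, \emph{Connes' theorem} will refer to the following statement from \cite{Con76}: every separable injective type $\mathrm{II}_1$ factor is isomorphic to $R_1=\bigotimes_{n\in\N}(M_2(\C),\phi_1)$.

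\section{Extremal almost periodic states}\label{sec:extremal}

This section does not involve injectivity. Our first lemma takes the place of Popa's local quantization principle (see \cite{Pop86,Pop94}). Since eigenoperators rescale the trace, the conclusion is exact and the proof is immediate.

\begin{lem}\label{lem:compression}
Let $\vphi$ be a state on $M$ and let $Y$ be a finite set of eigenoperators with eigenvalues different from $1$. Then every non-zero projection $p\in M^\vphi$ is a sum of non-zero projections $q\in M^\vphi$ satisfying $qyq=0$ for all $y\in Y$.
\end{lem}
\begin{proof}
By Zorn's lemma it is enough to find one such $q\leq p$. The condition $qyq=0$ passes to subprojections, so we may treat one $y$ at a time. Replacing $y$ by $y^*$ if needed, assume its eigenvalue is $\lambda<1$. If $pyp=v|pyp|$ is the polar decomposition, then $\vphi(vv^*)=\lambda\vphi(v^*v)<\vphi(p)$ by (\ref{eqn:KMS}). So $q:=p-vv^*$ is non-zero, and $qyq=q(pyp)q=0$.
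\end{proof}

The next two lemmas are well known (compare \cite[Section 4]{Dyk97} and \cite[Lemma 5.2]{HI22}), and we prove them for completeness.

\begin{lem}\label{lem:comparison}
Let $\vphi$ be an extremal almost periodic state on a diffuse factor $M$. Let $\lambda\in\Lambda:=\Sd(\vphi)$, and let $p,q\in M^\vphi$ be non-zero projections.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $M^\vphi$ is a type $\mathrm{II}_1$ factor.
    \item $qM^{(\vphi,\lambda)}p\neq0$. Consequently $\Lambda$ is a group, and $\vphi_p$ is extremal almost periodic with $\Sd(\vphi_p)=\Lambda$.
    \item If $\vphi(q)=\lambda\vphi(p)$, then there is $v\in M^{(\vphi,\lambda)}$ with $v^*v=p$ and $vv^*=q$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The state $\vphi$ is a trace on the factor $M^\vphi$. If $e$ were a minimal projection of $M^\vphi$, then Lemma~\ref{lem:compression} would give $eM^{(\vphi,\mu)}e=0$ for all $\mu\neq1$. Then $eMe=\C e$ by density, whereas $M$ is diffuse.

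(ii) Take $0\neq x\in M^{(\vphi,\lambda)}$. In a factor, the unitary conjugates of a non-zero projection have supremum $1$. So $xup\neq0$, and then $qu'xup\neq0$, for suitable unitaries $u,u'\in M^\vphi$. Taking $q=v^*v$ for a non-zero partial isometry $v\in M^{(\vphi,\mu)}$ gives $vM^{(\vphi,\lambda)}\neq0$. Thus $\Lambda$ is closed under products, and adjoints provide inverses. The eigenspaces of $\vphi_p$ are the spaces $pM^{(\vphi,\mu)}p$, which gives the last assertion.

(iii) Choose a partial isometry $v\in qM^{(\vphi,\lambda)}p$ that is maximal under extension. By (\ref{eqn:KMS}) we have $\vphi(q-vv^*)=\lambda\vphi(p-v^*v)$, so these two projections are both zero or both non-zero. In the second case (ii) gives a non-zero element of $(q-vv^*)M^{(\vphi,\lambda)}(p-v^*v)$, and adding its polar part to $v$ contradicts maximality.
\end{proof}

With $M$ as in the lemma, let $F\leq M$ be a $\vphi$-invariant finite dimensional subfactor, and let $e\in M^\vphi$ be a minimal projection of $F$. Then $x\mapsto xe$ is an isomorphism
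\begin{equation}\label{eqn:commutant}
    (F^c,\vphi|_{F^c})\cong(eMe,\vphi_e).
\end{equation}
So $F^c$ is a diffuse factor on which $\vphi$ is extremal almost periodic with the same group $\Lambda$. It is also separable or injective whenever $M$ is.

Given a countable subgroup $\Lambda\leq\R_+$, fix a sequence $(\lambda_j)_{j\in\N}$ in $\Lambda$ that takes every value infinitely often. Then $(R_\Lambda,\vphi_\Lambda)\cong\bigotimes_{j\in\N}(M_2(\C),\phi_{\lambda_j})$. Let $\M_m\leq R_\Lambda$ be the $\vphi_\Lambda$-invariant subfactor formed by the first $m$ tensor factors. The factor $R_\Lambda$ is diffuse, since it has $R_1$ as a tensor factor.

\begin{lem}\label{lem:model}
The state $\vphi_\Lambda$ is extremal almost periodic and $\Sd(\vphi_\Lambda)=\Lambda$.
\end{lem}
\begin{proof}
Write $\vphi=\vphi_\Lambda$. Finite tensor products of matrix units are eigenoperators with dense span, and their eigenvalues make up $\Lambda$. It remains to prove extremality. Let $u_m$ be the permutation unitary that swaps the first $m$ tensor factors with $m$ later ones carrying the same states. It lies in the centralizer. For $y\in\bigcup_\ell\M_\ell$ we have
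\[
    \lim_{m\to\infty}\vphi(u_myu_m^*x)=\vphi(y)\vphi(x)
\]
for all $x\in\bigcup_\ell\M_\ell$, and hence by density for all $x\in R_\Lambda$. If $x$ is in the center of the centralizer, then $\vphi(u_myu_m^*x)=\vphi(yx)$ for every $m$. So $\vphi(y(x-\vphi(x)))=0$ for all such $y$, and $x$ is a scalar.
\end{proof}

The last lemma of this section will let us work with arbitrary invariant finite dimensional algebras, without controlling their centers or the restriction of the state.

\begin{lem}\label{lem:copy}
Let $\vphi$ be an extremal almost periodic state on a diffuse separable factor $M$, and let $\Lambda:=\Sd(\vphi)$. Every $\vphi$-invariant finite dimensional $*$-subalgebra $B\subset M$ is contained in a $\vphi$-invariant subfactor $Q\leq M$ with $(Q,\vphi|_Q)\cong(R_\Lambda,\vphi_\Lambda)$.
\end{lem}
\begin{proof}
The group $\Lambda$ is countable by separability. We first construct $Q$ without regard to $B$. By Lemma~\ref{lem:comparison} there are a projection $p\in M^\vphi$ with $\vphi(p)=\frac{1}{1+\lambda_1}$ and $v\in M^{(\vphi,\lambda_1)}$ with $v^*v=p$ and $vv^*=p^\perp$. They generate a $\vphi$-invariant copy $F_1\leq M$ of $(M_2(\C),\phi_{\lambda_1})$. By (\ref{eqn:commutant}) we may repeat this with $\lambda_2$ in $F_1^c$, then with $\lambda_3$ in $(F_1\vee F_2)^c$, and so on. By (\ref{eqn:product}), $Q:=\bigvee_jF_j$ is a $\vphi$-invariant copy of $(R_\Lambda,\vphi_\Lambda)$.

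Let $\{e^\ell_{i,j}\}$ be matrix units for $B$ consisting of eigenoperators, where $\ell$ indexes the simple summands. Choose pairwise orthogonal projections $q_i^\ell$ in the type $\mathrm{II}_1$ factor $Q\cap M^\vphi$ with $\vphi(q_i^\ell)=\vphi(e^\ell_{i,i})$. By (\ref{eqn:KMS}), the eigenvalue of $e^\ell_{i,1}$ is $\vphi(q_i^\ell)/\vphi(q_1^\ell)$. Lemmas~\ref{lem:model} and \ref{lem:comparison}(iii) give a partial isometry $v_i^\ell\in Q$ from $q_1^\ell$ to $q_i^\ell$ with this same eigenvalue. Also choose partial isometries $w_\ell\in M^\vphi$ from $q_1^\ell$ to $e^\ell_{1,1}$. Then
\[
    \sum_{\ell,i}e^\ell_{i,1}w_\ell(v_i^\ell)^*
\]
is a partial isometry in the finite factor $M^\vphi$, so it extends to a unitary $u\in M^\vphi$. We have $uv_i^\ell=e^\ell_{i,1}w_\ell$, and hence $e^\ell_{i,j}=uv_i^\ell(v_j^\ell)^*u^*$. Thus $uQu^*$ is a $\vphi$-invariant copy of $(R_\Lambda,\vphi_\Lambda)$ containing $B$.
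\end{proof}

\section{Invariant finite dimensional approximations}\label{sec:approx}

Throughout this section $N$ is a diffuse separable injective factor, $\vphi$ is an extremal almost periodic state on $N$, and $\Lambda:=\Sd(\vphi)$. The goal is Theorem~\ref{thm:global}, which together with Lemma~\ref{lem:copy} replaces Sections 3 and 4 and Claims 1--3 of \cite{HN24}. We begin with the form of Connes' theorem that we need.

\begin{lem}\label{lem:Connes}
Let $P$ be a separable injective type $\mathrm{II}_1$ factor and $D\leq P$ a finite dimensional abelian subalgebra. There are finite dimensional subalgebras $D\leq A_1\leq A_2\leq\cdots\leq P$ with strongly dense union.
\end{lem}
\begin{proof}
Identify $P$ with $\bigotimes_{n\in\N}(M_2(\C),\phi_1)$. Its diagonal subalgebra is diffuse, so after a unitary conjugation we may assume that it contains $D$. Let $A_m$ be generated by $D$ and the algebra $M_{2^m}(\C)$ of the first $m$ tensor factors. Each projection of $D$ is a diagonal $2^m\times2^m$ matrix whose entries are projections in the diagonal subalgebra of the remaining tensor factors. These finitely many commuting projections generate a finite dimensional unital algebra $C_m$, and $A_m\subset M_{2^m}(\C)\otimes C_m$.
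\end{proof}

The following local approximation is the heart of the proof. The algebra it produces may have a very small unit, but the error is proportionally small.

\begin{lem}\label{lem:local}
Let $x_k\in N^{(\vphi,\gamma_k)}$ with $\gamma_k\in\Lambda$ for $k=1,\ldots,n$, and let $\epsilon>0$. There is a $\vphi$-invariant finite dimensional $*$-subalgebra $B\subset N$ with unit $s\neq0$ such that
\[
    \dist_\vphi(x_k-s^\perp x_ks^\perp,B)^2\leq\epsilon\vphi(s)\qquad k=1,\ldots,n.
\]
\end{lem}
\begin{proof}
Enlarge the list so that it contains the adjoint of each of its members, and choose $\delta>0$ with $(1+\gamma_k^{-1})\delta\leq\epsilon$ for all $k$. Since $\Lambda$ is abelian, it has a non-empty finite F{\o}lner set $E$ satisfying
\begin{equation}\label{eqn:Folner}
    \sum_{k=1}^n\|x_k\|_\vphi^2\,\big|\{\mu\in E\colon\gamma_k\mu\notin E\}\big|<\delta|E|.
\end{equation}

\smallskip
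\noindent\emph{Step 1: approximation in a type $\mathrm{II}_1$ factor.}
Let $\{e_{\lambda,\mu}\}$ be the standard matrix units of the $E\times E$ matrices $M_E(\C)$, and set
\[
    P:=\Big\{\sum_{\lambda,\mu\in E}z_{\lambda,\mu}\otimes e_{\lambda,\mu}\colon z_{\lambda,\mu}\in N^{(\vphi,\lambda/\mu)}\Big\}\leq N\otimes M_E(\C).
\]
This is the centralizer of $\vphi\otimes\omega$, where the density of $\omega$ is proportional to $\sum_\mu\mu^{-1}e_{\mu,\mu}$. So $P$ is finite and separable, and it is injective as the range of a conditional expectation on $N\otimes M_E(\C)$. A central element of $P$ is diagonal. Its entries are scalars because $N^\vphi$ is a factor, and they are equal because each $N^{(\vphi,\lambda/\mu)}$ is non-zero. As $P$ contains $N^\vphi\otimes1$, it is a type $\mathrm{II}_1$ factor.

For a row $\eta=(\eta_\mu)_{\mu\in E}$ with entries in $N$, put $\|\eta\|_\vphi^2:=\sum_\mu\|\eta_\mu\|_\vphi^2$. Rows are multiplied by elements of $N$ on the left and by matrices on the right. Let
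\[
    \xi:=(1,\ldots,1)\qquad\text{and}\qquad X_k:=\sum_{\mu\in E\cap\gamma_k^{-1}E}x_k\otimes e_{\gamma_k\mu,\mu}\in P.
\]
The $\mu$-entry of $x_k\xi-\xi X_k$ is $0$ if $\gamma_k\mu\in E$ and is $x_k$ otherwise. Hence $\sum_k\|x_k\xi-\xi X_k\|_\vphi^2<\delta|E|$ by (\ref{eqn:Folner}). The left side is strongly continuous in the matrices $X_k$. So Lemma~\ref{lem:Connes} gives a finite dimensional $A\leq P$ containing every $1\otimes e_{\mu,\mu}$, and $Y_1,\ldots,Y_n\in A$, such that
\begin{equation}\label{eqn:rows}
    \sum_{k=1}^n\|x_k\xi-\xi Y_k\|_\vphi^2<\delta|E|.
\end{equation}

\smallskip
\noindent\emph{Step 2: a partition of unity.}
We claim that there is a family $\mathcal{F}$ of non-zero projections in $A'\cap P$ with sum $1$, each of the form $f=\sum_\mu f_\mu\otimes e_{\mu,\mu}$ for \emph{pairwise orthogonal} projections $f_\mu\in N^\vphi$.

It suffices to partition the unit of each simple summand of $A$. Choose matrix units $\{a_{i,j}\}$ for the summand so that $a_{i,i}\leq1\otimes e_{\mu(i),\mu(i)}$ for some $\mu(i)\in E$. Then $a_{i,1}=v_i\otimes e_{\mu(i),\mu(1)}$ with $v_i\in N^{(\vphi,\mu(i)/\mu(1))}$, and $v_1$ is a projection in $N^\vphi$. The eigenvalue of $v_i^*v_j$ is $\mu(j)/\mu(i)$. By Lemma~\ref{lem:compression}, $v_1$ is therefore a sum of non-zero projections $q\in N^\vphi$ such that
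\begin{equation}\label{eqn:orthogonal}
    qv_i^*v_jq=0\qquad\text{whenever }\mu(i)\neq\mu(j).
\end{equation}
To each of these $q$ associate the projection
\[
    f:=\sum_ia_{i,1}(q\otimes e_{\mu(1),\mu(1)})a_{1,i}=\sum_iv_iqv_i^*\otimes e_{\mu(i),\mu(i)}.
\]
By the first expression, these projections commute with $A$ and add up to $\sum_ia_{i,i}$. By the second expression and (\ref{eqn:orthogonal}), the entries $f_\mu=\sum_{i\colon\mu(i)=\mu}v_iqv_i^*$ are pairwise orthogonal. This proves the claim.

\smallskip
\noindent\emph{Step 3: transport to $N$.}
For $f\in\mathcal{F}$, let $s_f$ be the non-zero projection $\sum_\mu f_\mu\in N^\vphi$. For each fixed $\mu$ we have $\sum_{f\in\mathcal{F}}f_\mu=1$, so (\ref{eqn:Pythagoras}) and (\ref{eqn:rows}) give
\[
    \sum_{f\in\mathcal{F}}\sum_{k=1}^n\|(x_k\xi-\xi Y_k)f\|_\vphi^2=\sum_{k=1}^n\|x_k\xi-\xi Y_k\|_\vphi^2<\delta|E|=\sum_{f\in\mathcal{F}}\delta\vphi(s_f).
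\]
Hence we can fix $f\in\mathcal{F}$ with $\|(x_k\xi-\xi Y_k)f\|_\vphi^2<\delta\vphi(s)$ for all $k$, where $s:=s_f$.

Because the $f_\mu$ are pairwise orthogonal, the row $w:=\xi f=(f_\mu)_{\mu\in E}$ satisfies $w^*w=f$ and $ww^*=s$. Since $f$ commutes with $A$, the map $a\mapsto waw^*$ is a $*$-homomorphism from $A$ to $N$. Its range $B$ has unit $s$. It is spanned by the eigenoperators $wa_{i,j}w^*=v_iqv_j^*$, for the summand and the projection $q$ that define $f$, so it is $\vphi$-invariant. The elements $y_k:=wY_kw^*\in B$ satisfy $y_kw=\xi Y_kf$. Using (\ref{eqn:Pythagoras}) again,
\begin{equation}\label{eqn:one_sided}
    \|(x_k-y_k)s\|_\vphi^2=\|(x_k-y_k)w\|_\vphi^2=\|(x_k\xi-\xi Y_k)f\|_\vphi^2<\delta\vphi(s).
\end{equation}
If $x_k^*=x_\ell$, then (\ref{eqn:KMS}) and (\ref{eqn:one_sided}) also give
\[
    \|sx_ks^\perp\|_\vphi^2=\gamma_k^{-1}\|s^\perp x_\ell s\|_\vphi^2=\gamma_k^{-1}\|s^\perp(x_\ell-y_\ell)s\|_\vphi^2<\gamma_k^{-1}\delta\vphi(s).
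\]
Finally, $x_k-s^\perp x_ks^\perp-y_k=(x_k-y_k)s+sx_ks^\perp$. By (\ref{eqn:Pythagoras}), its squared norm is less than $(1+\gamma_k^{-1})\delta\vphi(s)\leq\epsilon\vphi(s)$.
\end{proof}

We now exhaust the identity by such local pieces, as in \cite{Pop86}.

\begin{thm}\label{thm:global}
For all $x_1,\ldots,x_n\in N$ and $\epsilon>0$ there is a $\vphi$-invariant finite dimensional $*$-subalgebra $B\subset N$ with $\dist_\vphi(x_k,B)<\epsilon$ for $k=1,\ldots,n$.
\end{thm}
\begin{proof}
By density and linearity we may assume that the $x_k$ are eigenoperators. Fix $0<\delta<\epsilon^2$. Consider the sets $\mathcal{B}$ of non-zero $\vphi$-invariant finite dimensional $*$-subalgebras with pairwise orthogonal units that satisfy
\begin{equation}\label{eqn:maximal}
    \dist_\vphi(x_k-s^\perp x_ks^\perp,V)^2\leq\delta\vphi(s)\qquad k=1,\ldots,n,
\end{equation}
where $s$ is the sum of the units and $V$ is the linear span of the algebras in $\mathcal{B}$. The empty set qualifies. So does the union of a chain, because along the chain $V$ increases and $s$ converges strongly. Let $\mathcal{B}$ be maximal.

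Suppose $r:=s^\perp\neq0$. By Lemma~\ref{lem:comparison}(ii), we may apply Lemma~\ref{lem:local} to $(rNr,\vphi_r)$ and the eigenoperators $rx_kr$. Multiplying its conclusion by $\vphi(r)$, we obtain a $\vphi$-invariant finite dimensional $B_0\subset rNr$ with unit $s_0\neq0$ such that
\[
    \dist_\vphi\big(rx_kr-(r-s_0)x_k(r-s_0),B_0\big)^2\leq\delta\vphi(s_0)\qquad k=1,\ldots,n.
\]
For $y\in V$, the element $z=x_k-rx_kr-y$ satisfies $rzr=0$. Since $r\in M^\vphi$, it is orthogonal to $rNr$ in $L^2(N,\vphi)$. The squared errors therefore add:
\[
    \dist_\vphi\big(x_k-(r-s_0)x_k(r-s_0),V+B_0\big)^2\leq\delta\vphi(s)+\delta\vphi(s_0).
\]
So $\mathcal{B}\cup\{B_0\}$ satisfies (\ref{eqn:maximal}), which contradicts maximality.

Hence $s=1$, and (\ref{eqn:maximal}) gives $y_1,\ldots,y_n\in V$ with $\|x_k-y_k\|_\vphi<\epsilon$. These elements lie in the direct sum $B$ of finitely many members of $\mathcal{B}$.
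\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Let $(N,\vphi)$ and $\Lambda$ be as in Theorem~\ref{thm:A}, and recall the subfactors $\M_m\leq R_\Lambda$ from Section~\ref{sec:extremal}. The previous two sections combine as follows.

\medskip
\noindent\textbf{Claim:} Given a finite set $X\subset N$, $\epsilon>0$, and $n\in\N$, there are $m\geq n$ and a $\vphi$-invariant subfactor $F\leq N$ such that $(F,\vphi|_F)\cong(\M_m,\vphi_\Lambda|_{\M_m})$ and $\dist_\vphi(x,F)<\epsilon$ for all $x\in X$.

\medskip
\noindent By Theorem~\ref{thm:global} and Lemma~\ref{lem:copy}, there is a $\vphi$-invariant copy $Q\leq N$ of $(R_\Lambda,\vphi_\Lambda)$ with $\dist_\vphi(x,Q)<\epsilon$ for all $x\in X$. The images of the $\M_m$ in $Q$ are $\vphi$-invariant and increase to a $\|\cdot\|_\vphi$-dense subalgebra of $Q$. So any sufficiently large $m$ proves the Claim.

\medskip
Let $(x_k)_{k\in\N}$ be $\|\cdot\|_\vphi$-dense in $N$. We construct commuting $\vphi$-invariant subfactors $F_1,F_2,\ldots\leq N$ such that for each $n$:
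\begin{enumerate}[label=(\alph*)]
    \item $(F_n,\vphi|_{F_n})\cong\bigotimes_{j=1}^{m_n}(M_2(\C),\phi_{\lambda_j})$ for some $m_n\geq n$;
    \item $\dist_\vphi(x_k,F_1\vee\cdots\vee F_n)<\frac1n$ for $k=1,\ldots,n$.
\end{enumerate}
Suppose $F_1,\ldots,F_{n-1}$ have been found, and let $F$ be the subfactor they generate, with $F=\C$ when $n=1$. Choose a linear basis $b_1,\ldots,b_d$ of $F$ consisting of contractions, and for $k\leq n$ write $x_k=\sum_ib_ix_{k,i}$ with $x_{k,i}\in F^c$. By (\ref{eqn:commutant}), the Claim applies to $(F^c,\vphi|_{F^c})$ with the same group $\Lambda$. It gives a $\vphi$-invariant $F_n\leq F^c$ satisfying (a), and $y_{k,i}\in F_n$ with $\|x_{k,i}-y_{k,i}\|_\vphi<\frac1{nd}$. Then $\|x_k-\sum_ib_iy_{k,i}\|_\vphi<\frac1n$, which is (b).

The subalgebra $\bigvee_nF_n$ is $\vphi$-invariant, and by (b) it is $\|\cdot\|_\vphi$-dense in $N$. The $\vphi$-preserving conditional expectation onto it is therefore the identity, so it equals $N$. Now (\ref{eqn:product}) and (a) give
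\[
    (N,\vphi)\cong\bigotimes_{n\in\N}\bigotimes_{j=1}^{m_n}(M_2(\C),\phi_{\lambda_j}).
\]
Since $m_n\to\infty$, each $\lambda\in\Lambda$ labels infinitely many of these tensor factors. Regrouping them yields $(N,\vphi)\cong(R_\Lambda,\vphi_\Lambda)$.\hfill$\square$

\end{document}
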